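\documentclass[12pt]{amsart}
\usepackage{a4}
\usepackage{amssymb,amsmath,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{q}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\an}{{\rm an}}

\begin{document}
\title[Sections of degenerations]{Sections of Degenerations of Rationally Connected Varieties}
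\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that any two formal sections of a degeneration of separably
rationally connected varieties, over an algebraically closed field of any
characteristic, lie on one connected analytic curve of genus zero. It follows
that the points of the special fibre reached by Puiseux arcs are connected by
rational curves whose general points have the same property. No tameness
or resolution of singularities is assumed.
\end{abstract}

\maketitle

\section{Introduction}

\noindent In this paper $k$ is an algebraically closed field of characteristic
$p\geq 0$, and all other fields contain $k$. Let $C/k$ be a smooth connected
curve and $0\in C$ a closed point. We write $K=k((t))$ for the completion of
$k(C)$ at $0$, where $t\in k(C)$ is a local parameter. Let $X$ be a smooth
projective variety over $k(C)$ which is {\it separably rationally connected}
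(SRC); see \cite{kollarrc}. The points of $X(K)$ are the formal sections of
any projective degeneration of $X$. They exist by \cite{ghs} and \cite{djs}.

\noindent In characteristic zero the special fibre of such a degeneration is well
understood. It has a rationally connected subvariety even when the ground field
is not closed (Hogadi--Xu \cite{hx}). If it has simple normal crossings, it has
a rationally connected component (Brown--Foster \cite{bf}). These theorems
depend on vanishing theorems and the minimal model program. They also concern
the whole special fibre, whereas sections may meet only a small part of it.
The basic problem about the sections themselves is the following
(see \cite[\S 10]{ct}).

\begin{q}{\rm (Colliot-Th\'el\`ene)}\label{mainq}
Are any two points of $X(K)$ joined by a chain of morphisms $\P^1_K\to X_K$?
That is, is $R$-equivalence trivial on $X(K)$?
\end{q}

\noindent Koll\'ar \cite{kollarsp} proved this when $X$ has smooth SRC reduction.
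Over $\C((t))$, Pirutka \cite{pirutka} treated rationally simply connected
varieties and Tian \cite{tian} treated cubic surfaces. Tian and Zong \cite{tz}
constructed the equivariant rational curves needed for twists of a constant
family in characteristic zero. In characteristic $p$ the monodromy may be wild,
the special fibre need not be SRC, and regular models are not known to exist.

\noindent We prove an analytic form of (\ref{mainq}) for every $X$ and every $p$.
Let $w$ be the coordinate on the Berkovich line $\P^{1,\an}_K$ \cite{berk}, and
let $\eta_r$ be the Gauss point of the disc $|w|\leq r$. For $0\leq r\leq\infty$
these points form a segment from $0$ to $\infty$. We call a connected component
of the complement of this segment a {\it branch}. Geometrically a branch is a
finite union of open discs. It is attached to the segment at a single point
$\eta_r$, with $r\in|t|^{\Q}$, and $|w|=r$ on it.

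\begin{defn}
A {\it perforated line} is the complement in $\P^{1,\an}_K$ of finitely many
branches, none of which contains a $K$-point.
\end{defn}

\noindent Thus a perforated line is connected and contains all of $\P^1(K)$.
It is either the whole line or an affinoid domain. Our main result is the following.

\begin{thm}\label{main}
Let $X/k(C)$ be smooth, projective and SRC, and let $x,x'\in X(K)$.
\begin{enumerate}
\item There are a perforated line $D$ and a $K$-analytic morphism
$F:D\to X_K^{\an}$ with $F(0)=x$ and $F(\infty)=x'$.
\item There is an integer $N$ such that, for every finite extension $L/K$ of
degree at least $N$, the points $x$ and $x'$ are joined by a chain of
$L$-analytic maps from the closed unit disc to $X_L^{\an}$.
\end{enumerate}
\end{thm}

\noindent In (2), each disc joins the images of $0$ and $1$. We deduce
(\ref{main}) from an algebraic statement about global sections. Let
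$\sX\to\P^1_k$ be a projective morphism and let $M\geq1$. Call two sections
{\it linked} if there are two sections defined over $k((\varpi))$ which are
congruent modulo $t^M$ and which specialize to the given ones as $\varpi\to0$.
The specialization is taken at the generic point of $\P^1$, so vertical
components of the limit curves are discarded. For this reason linked
sections need not be congruent modulo $t$.

\begin{thm}\label{link}
If the generic fibre of $\sX\to\P^1_k$ is smooth and SRC, then for every $M$
any two sections are joined by a finite chain of linked sections.
\end{thm}

\noindent The proof places the two given jets at the two points over $t=0$ of a
double cover of the base. The cover splits into two sheets in two ways, and a
fixed sheet receives the first point in one way and the second point in the
other. A count of transcendence degrees shows that the class of the section
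on that sheet survives the passage from one splitting to the other.
Degenerating a cover in order to obtain sections is the idea of
Graber--Harris--Starr \cite{ghs}. Two degenerations of one family of covers are
also compared by Tian and Xu \cite{tx}, in their work on one-cycles.\\

\noindent We give two consequences for special fibres. Let $\sX\to C$ be any
projective morphism with generic fibre $X$. A point of $\sX_0(k)$ is a
{\it Puiseux point} if it is the specialization of a point of
$X(k((t^{1/n})))$ for some $n\geq1$. If $p=0$ and $\sX$ is flat over $C$, every
point is a Puiseux point. If $p>0$ this is false, since the field of Puiseux
series is not algebraically closed.

\begin{cor}\label{puiseux}
Any two Puiseux points of $\sX_0$ are joined by a chain of rational curves, on
each of which all but finitely many points are Puiseux points.
\end{cor}
\begin{proof}
After adjoining some $t^{1/n}$ to $k(C)$, both points come from $X(K)$. Take $F$
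as in (\ref{main}). In projective coordinates for $\sX$ near $\sX_0$, it is given
by meromorphic functions $F_j$ on $D$. Choose radii $r_1<\dots<r_m$ in
$|t|^{\Q}$, and put $r_0=0$ and $r_{m+1}=\infty$. We may assume that each annulus
$r_i<|w|<r_{i+1}$ lies in $D$ and contains no zero or pole of a nonzero $F_j$.
On such an annulus $F_j=c_jw^{n_j}(1+g_j)$ with $|g_j|<1$. After adding more
radii, $|F_j/F_l|$ is nowhere $1$ on the annulus whenever $n_j\neq n_l$. Then the
whole annulus specializes to one point $z_i\in\sX_0(k)$, and $z_0$ and $z_m$ are
the given points.

\noindent Write $r_i=|t|^q$. For all but finitely many $c\in k$, the
specialization of $F(ct^q)$ is given by rational functions of $c$. These define a
morphism $\P^1_k\to\sX_0$ which sends $0$ to $z_{i-1}$ and $\infty$ to $z_i$.
\end{proof}

\begin{cor}\label{wild}
Let $L/K$ be a finite Galois extension with wild inertia group $P$. Let $\sX'$
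be a projective model of $X_L$ over the valuation ring of $L$, to which the Galois
action extends. Then the specializations of any two points of $X(K)$ are joined
by a chain of rational curves in the fixed locus of $P$ on $\sX'_0$.
\end{cor}
\begin{proof}
The preceding proof applies to $\sX'$ without change. The Puiseux field $\Pi$ is
purely inseparable over the maximal tame extension of $K$. Hence
$P={\rm Gal}(L\Pi/\Pi)$, and points of $X(\Pi)$ specialize to fixed points of $P$.
\end{proof}

\begin{rem}
Theorem (\ref{main}) falls short of answering (\ref{mainq}): we do not show that
$D$ can be taken to be the whole line. The proof uses a global base curve in an
essential way. It says nothing about mixed characteristic or about general
$C_1$ fields.
\end{rem}

\noindent Section \ref{known} recalls the tools we use. In Section \ref{lift} we
prove a lifting lemma and construct the section over the double cover.
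Theorem (\ref{link}) is proved in Section \ref{limits}, and Theorem (\ref{main})
in Section \ref{analytic}.

\section{Summary of known results}\label{known}

\noindent N\'eron's smoothening process takes the place of resolution of singularities.

\begin{thm}[{\cite[3.1, Theorem 3]{blr}}]\label{neron}
Let $\sX$ be a projective scheme over a discrete valuation ring $R$, with smooth
generic fibre. After finitely many blow-ups with centres in the special fibre,
every point with values in the strict henselization of $R$ lies in the locus
which is smooth over $R$.
\end{thm}

\noindent The next lemma is due to Graber--Harris--Starr \cite{ghs}; see
\cite[8--12]{kollarsp} for arbitrary characteristic. The ambient space there is
smooth and projective, so we recall why this does not matter.

\begin{lem}\label{comb}
Let $B$ be a projective nodal curve over an algebraically closed field. Let
$W\to B$ be smooth and separated, with a section which we identify with $B$.
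Assume that over a dense open set $B^\circ$ of smooth points the fibres are
projective, SRC and of dimension at least $3$. Then there are distinct points
$b_i\in B^\circ$, and smooth rational curves $A_i\subset W_{b_i}$ meeting $B$, such
that $B^*=B\cup\bigcup A_i$ satisfies $H^1(B^*,N_{B^*/W})=0$.
\end{lem}

\noindent Indeed, $B^*$ is a local complete intersection in $W$. Attaching a curve
$A$ at $b$ enlarges the restriction of the normal bundle to $B$, by allowing a
simple pole at $b$ in the direction of $A$. The directions of smooth very free
curves span the tangent space of the fibre. By Serre duality we can therefore
lower $h^1$ of this restriction until it vanishes. On each $A_i$ the normal bundle
of $B^*$ is globally generated, so its twist by $-b_i$ has no $H^1$.\\

\noindent We also need flattening over a surface. It follows by resolving the
indeterminacy of a rational map to a Hilbert scheme.

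\begin{lem}\label{flat}
Let $S/k$ be a smooth surface and $W\to S$ a dominant projective morphism with $W$
integral. There is a sequence of blow-ups of points $S'\to S$ such that the
component of $W\times_SS'$ dominating $S'$ is flat over $S'$.
\end{lem}

\noindent Finally, a smooth scheme of relative dimension $n$ over a ring $R$ is
locally \'etale over $\A^n_R$. By the local structure of \'etale maps it is covered
by open sets
\begin{equation}\label{chart}
\Spec R[y,z]_h/(G),\qquad y=(y_1,\dots,y_n),\quad G,h\in R[y,z],
\end{equation}
on which $G_z=\partial G/\partial z$ is invertible.

\section{Lifting Sections}\label{lift}

\noindent In this section and the next, $\sX\to\P^1_k$ is as in (\ref{link}), with
generic fibre $X/k(t)$. A congruence on a blow-up of $\sX$ implies the same
congruence on $\sX$. So by (\ref{neron}) we may assume that every section lies in
the smooth locus $\sY$ of $\sX\to\P^1$.

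\noindent For a field $\Phi$, a {\it section over $\Phi$} is a point of $X(\Phi(t))$.
Such a section also lies in $\sY$. Otherwise, spreading it out over a $k$-variety
and specializing would give a section over $k$ not lying in $\sY$. We fix an
embedding $\sX\subset\P^r\times\P^1$. A point of $X(\Phi((t)))$ then has a
{\it jet} in $\P^r(\Phi[t]/(t^M))$, which we denote by $j$.\\

\noindent Let $R\supset k$ be a complete discrete valuation ring with parameter
$\varpi$, fraction field $E$ and algebraically closed residue field. Let $\sC$ be
an integral flat projective $R$-curve whose special fibre $B$ is nodal. Let
$f:\sC\to\P^1_k$ be a dominant morphism such that $f^*\sY$ has projective SRC
fibres over a dense open subset of $B$. Let $\sigma:B\to\sY$ be a lift of $f|_B$.
A {\it local solution} consists of
\begin{enumerate}
\item an $R$-point $c$ of $\sC$ with $f(c)=0$, along which $\sC\to\P^1_R$ is \'etale,
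\item an affine open neighbourhood $\Spf A$ of $c$ in the $\varpi$-adic completion
$\widehat{\sC}$, with $A/\varpi A$ a smooth domain, and
\item a point $P_c\in X(\Frac A)$ which specializes to $\sigma$ along $\varpi=0$.
\end{enumerate}
Here $\Frac A$ is a $k(t)$-algebra through $f$. Expansion along $c$ embeds $A$ in
$R[[t]]$, so $P_c$ has a jet in $\P^r(E[t]/(t^M))$. The rational map $P_c$ is allowed
to be undefined at the closed point $\bar c$ of $c$.

\noindent The following lemma is a variant of the local-global principle of Roth
and Starr \cite{rs}. We need a version with no condition on the vertical part of
the limit curve. The change of variables in the proof is the familiar one of
N\'eron and Tougeron.

\begin{lem}\label{globalize}
Suppose given finitely many local solutions, with distinct points $\bar c$. Then
$X$ has a point over the function field of $\sC$ which specializes to $\sigma$ at
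the generic points of $B$, and which has the same jet as $P_c$ along each $c$.
\end{lem}

\begin{proof}
\noindent$Step(1)$ We build a smooth model near each $\bar c$ of which $P_c$ is a
regular section. Choose an open set $\sY'=\Spec k[t][y,z]_h/(G)$ of $\sY$ as in
(\ref{chart}), containing the image under $\sigma$ of the generic point of
$\Spec A/\varpi A$. The coordinates $y_0,z_0$ of $P_c$ lie in the local ring
$A_{(\varpi)}$. The elements $\delta=G_z(y_0,z_0)$ and $h_0=h(y_0,z_0)$ are units of
that ring. Choose $e\in tA$, not divisible by $\varpi$, such that $A[1/e]$ contains
$y_0$, $z_0$, $\delta^{\pm1}$ and $h_0^{\pm1}$. Shrink $\Spf A$ so that $\bar c$ is the
only zero of $e$ on its special fibre. Put $\epsilon=e^m$ and substitute
$$ y=y_0+\epsilon^2\xi,\qquad z=z_0+\epsilon\zeta. $$
For $m\gg0$, Taylor's formula shows that $G/(\delta\epsilon)$, $G_z/\delta$ and $h/h_0$
lie in $A[\xi,\zeta]$, and that modulo $e$ they are $\zeta$, $1$ and $1$ respectively.
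Define
$$ V_c=\Spec A[\xi,\zeta]_{h/h_0}\big/\big(G/(\delta\epsilon)\big). $$
Where $e\neq0$ this is the pull-back of $\sY'$. It is smooth over $A$, since the
$\zeta$-derivative of its equation is $G_z/\delta$. Its zero section is $P_c$.
The coordinates $y,z$ of any regular section of $V_c$ near $c$ differ from
$y_0,z_0$ by elements of $t^mR[[t]]$. We take $m$ so large that all such sections
have the same jet as $P_c$.\\

\noindent$Step(2)$ Glue the formal completions of the $V_c$ to the formal completion
of $f^*\sY$ over the complement of the points $\bar c$. The result is a smooth
separated formal scheme $\sW\to\widehat{\sC}$. The zero sections and $\sigma$ glue
to a section over $B$. Multiply $\sW$ by $\P^3$ and extend this section by a
constant. Apply (\ref{comb}), with the points $b_i$ different from the points
$\bar c$. The obstructions to lifting the local complete intersection $B^*$ lie in
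$H^1$ of its normal bundle. Hence $B^*$ lifts to a closed formal subscheme which is
flat over $R$. This subscheme maps isomorphically to $\widehat{\sC}$ outside the $b_i$.\\

\noindent$Step(3)$ Away from the points $\bar c$, the lift is a closed formal
subscheme of $\widehat{\sC}\times\P^r\times\P^3$. Over a small affine neighbourhood
$\Spf A'$ of $\bar c$, it defines a morphism $\Spec A'[1/e]\to\P^r\times\P^3$.
There we take the formal completion of the closure of its graph. These subschemes
agree on the overlaps. By Grothendieck's existence theorem they come from a closed
subscheme of $\sC\times\P^r\times\P^3$. This subscheme is a graph near all but
finitely many points of $B$. It gives the required point of $X$, and the jets
are correct by Step(1).
\end{proof}

\noindent Now let $a,b$ be indeterminates. We use the double cover of the $t$-line given by
\begin{equation}\label{cover}
 t=\frac{(s-a)(s-b)}{s}=s+\frac{ab}{s}-a-b .
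\end{equation}
It is \'etale at the two points $s=a$ and $s=b$ over $t=0$. Jets at these
points are taken with respect to the coordinate $t$.

\begin{prop}\label{double}
Let $\alpha$ and $\beta$ be sections over a field $\Lambda$. There are a finite
extension $\Phi$ of $\Lambda(a,b)$ and a point $\Sigma\in X(\Phi(s))$ whose jet is
$j(\alpha)$ at $s=a$ and $j(\beta)$ at $s=b$. Here $k(t)\subset\Phi(s)$ by {\rm(\ref{cover})}.
\end{prop}

\begin{proof}
Take $R=\overline{\Lambda(a)}[[\varpi]]$ and $b=\varpi^2$. Let $\sC$ be the blow-up of
the curve $(ss'=a\varpi^2)\subset\P^1_R\times_R\P^1_R$ at its singular point, and let
$f=s+s'-a-b$. The special fibre is a chain of three reduced rational curves. The
outer two map isomorphically to the $t$-line. The middle one maps to $t=-a$, where
the fibre of $\sY$ is projective and SRC because $a$ is transcendental.

\noindent Let $\sigma$ be $\alpha$ on the $s$-line and $\beta$ on the $s'$-line. On the
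middle curve let it be a rational curve joining $\alpha(-a)$ to $\beta(-a)$
(\cite[IV.3.9]{kollarrc}). The point $s=a$ reduces to the $s$-line. The point $s=b$,
where $s'=a$, reduces to the $s'$-line. Apply (\ref{globalize}) with the local
solutions $\alpha\circ f$ and $\beta\circ f$ at these points. We obtain $\Sigma$ over
the extension $\Frac R$ of $\Lambda(a,b)$.

\noindent Write $\Sigma$ as a tuple of coprime polynomials in $s$. It satisfies the
equations of $X$, does not vanish at $a$ or $b$, and has the prescribed jets. These
are locally closed conditions on its coefficients, defined over $\Lambda(a,b)$. So
they have a solution over a finite extension.
\end{proof}

\section{Limits of Sections}\label{limits}

\noindent In this section we prove (\ref{link}). All valuations are trivial on $k$.

\noindent Let $Q_e$ be the projective $k$-scheme of nonzero $(r+1)$-tuples of
polynomials in $t$ of degree at most $e$, up to scalars, which satisfy the
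equations of $X$. Each point of $Q_e$ represents a section. On the open subset
$Q_e^\circ$ where the tuple does not vanish at $t=0$, the jet is a morphism
$j:Q_e^\circ\to J$. Here $J$ is the scheme of jets of $\P^r$ modulo $t^M$, which has
dimension $rM$. Every section is represented by a point of $Q_e^\circ$ for all large
$e$. Let
$$ Z_e\subset Q_e\times Q_e $$
be the closure of $Q_e^\circ\times_JQ_e^\circ$.

\noindent For sections $\sigma,\sigma'$ over a field $\Phi$, write $\sigma\equiv\sigma'$
if they are joined by a finite chain of sections over $\overline\Phi$ in which each
consecutive pair is represented by a point of some $Z_e$. If $v$ is a valuation of
$\Phi$, specialization in $Q_e$ gives a section $\spe_v\sigma$ over the residue field
of $v$. By Gauss's lemma it does not depend on the representing tuple.

\begin{lem}\label{basic}
The relation $\equiv$ has the following properties.
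\begin{enumerate}
\item[(i)] Sections with the same jet are equivalent.
\item[(ii)] Sections are equivalent over $\Phi$ if and only if they are equivalent
over an extension of $\Phi$.
\item[(iii)] If $\sigma\equiv\sigma'$, then $\spe_v\sigma\equiv\spe_v\sigma'$.
\item[(iv)] Every section over $\Phi$ is equivalent to a section over a subfield of
$\overline\Phi$ of transcendence degree at most $rM$ over $k$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) holds by definition. Two tuples represent the same section exactly when
their $2\times2$ minors vanish. Hence chains of given length and degrees form a
projective $k$-scheme, and the pairs they join form a closed subset of
$Q_e\times Q_e$. This proves (ii) and (iii). For (iv), the fibre of
$j:Q_e^\circ\to J$ through $\sigma$ is nonempty. So it has a point over a finite
extension of the field generated by $j(\sigma)$, and (i) applies.
\end{proof}

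\noindent Let $d(\sigma)$ be the least transcendence degree over $k$ of a subfield
$\Phi_0$ of an extension of $\Phi$, such that $\sigma$ is equivalent to a section over
$\Phi_0$. Equivalent sections have the same $d$, and $d$ is unchanged by field
extensions. By (iv) it has a maximum $\nu$ over all sections over all fields.

\noindent Fix a section $\alpha$ over $k$. Fix also a section $\beta$ with
$d(\beta)=\nu$, defined over a finitely generated field $\Lambda$ of transcendence
degree $\nu$. Such a $\beta$ exists by the definition of $d$. Let $\Phi$ and $\Sigma$
be given by (\ref{double}).

\noindent Write $\Sigma$ as a tuple of polynomials in $s$. Choose an integral variety
$W$, projective over $S=\Spec k[a,b]$ and with function field $\Phi$, on which the
coefficients of $\Sigma$ define a morphism to projective space. By (\ref{flat}) we
may assume that $W\to S$ factors through a flat morphism $W\to S'$, where $S'\to S$
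is a sequence of blow-ups of points. Let $\Delta\subset S'$ be the preimage of
$(ab=0)$. It is a connected union of smooth curves.

\noindent Let $u\in W$ lie over $\Delta$. At $u$ the formula (\ref{cover}) reads
$t=s-a(u)-b(u)$, so $s$ is a coordinate on the $t$-line. The value of $\Sigma$ at $u$
is a nonzero tuple satisfying the equations of $X$. It therefore defines a section
$\sigma_u$ over the residue field $\kappa(u)$. If a valuation $v$ of an extension of
$\kappa(u)$ has centre $u'\in W$, then
\begin{equation}\label{compat}
\spe_v\sigma_u=\sigma_{u'} .
\end{equation}
We first identify these sections over the two coordinate axes.

\begin{lem}\label{axes}
Let $v$ be a discrete valuation of $\Phi$ with centre $u\in W$.
\begin{enumerate}
\item[(i)] If $v(a)=0$ and $v(b)>0$, then $\sigma_u\equiv\alpha$.
\item[(ii)] If $v(a)>0$ and $v(b)=0$, then $\sigma_u\equiv\spe_v\beta$.
\end{enumerate}
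\end{lem}
\begin{proof}
(i) Let $R$ be a complete discrete valuation ring with algebraically closed
residue field which dominates the ring of $v$. Let $A$ be the $\varpi$-adic
completion of $R[t,(t+a)^{-1}]$. Equation (\ref{cover}) is
$$ s^2-(t+a+b)s+ab=0. $$
By Hensel's lemma it has a root $s\in A$ congruent to $t+a$ modulo $\varpi$. The
value of this root at $t=0$ is $a$. Substituting it into $\Sigma$ gives a point of
$X(\Frac A)$ which has jet $j(\alpha)$ and specializes to $\sigma_u$.

\noindent This is a local solution on $\sC=\P^1_R$, with $f=t$ and $\sigma=\sigma_u$. By
(\ref{globalize}) there is a section over $\Frac R$ which has jet $j(\alpha)$ and
specializes to $\sigma_u$. Parts (i) and (iii) of (\ref{basic}) give
$\sigma_u\equiv\spe_v\alpha=\alpha$. The proof of (ii) is the same, with $a$ and $b$
exchanged.
\end{proof}

\noindent Call a point $q\in\Delta$, closed or not, {\it good} if there are a point
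$u\in W$ over $q$, a field $\Omega\supset\kappa(u)$ and a $k$-embedding
$\iota:\Lambda\to\Omega$ such that
\begin{enumerate}
\item $\iota(\Lambda)$ and $\kappa(q)$ are algebraically independent over $k$, and
\item $\sigma_u\equiv\iota(\beta)$.
\end{enumerate}
For closed points the first condition is empty. The next lemma is where the
maximality of $\nu$ is used.

\begin{lem}\label{good}
Let $T\subset\Delta$ be an irreducible component with generic point $\eta$, and let
$q\in T$ be a closed point. Then $\eta$ is good if and only if $q$ is good.
\end{lem}
\begin{proof}
Suppose $\eta$ is good, with data $u,\Omega,\iota$. By (1) the compositum of
$\iota(\Lambda)$ and $k(T)$ is the function field of $T\times_k\iota(\Lambda)$. So
$\Omega$ has a valuation $v$ which is trivial on $\iota(\Lambda)$ and has centre $q$ on
$T$. Since $W\to S'$ is proper, $v$ has a centre $u'\in W$ over $q$. By
(\ref{compat}) and (\ref{basic}(iii)) we have $\sigma_{u'}\equiv\spe_v\iota(\beta)$.
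The right side is the image of $\beta$ under an embedding of $\Lambda$ in the residue
field of $v$. Hence $q$ is good.

\noindent Conversely, suppose that $u'$ lies over $q$ and that
$\sigma_{u'}\equiv\iota(\beta)$. Then $d(\sigma_{u'})=\nu$. By flatness there is a point
$u$ over $\eta$ which specializes to $u'$. Since $d(\sigma_u)\leq\nu$, there is a field
$\Omega\supset\kappa(u)$ with a subfield $\Omega_0$ of transcendence degree at most
$\nu$, such that $\sigma_u\equiv\tau$ for a section $\tau$ over $\Omega_0$. Choose a
valuation $v$ of $\Omega$ with centre $u'$. Then
$$ \spe_v\tau\equiv\sigma_{u'}. $$
So the residue field of $v|_{\Omega_0}$ has transcendence degree at least $\nu$. A
nontrivial valuation lowers the transcendence degree, and therefore $v$ is trivial
on $\Omega_0$. On the other hand $v$ is nontrivial on $k(T)$. Thus $k(T)$ is not
algebraic over $\Omega_0$, and these two fields are algebraically independent over $k$.

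\noindent Reduction identifies $\Omega_0$ with a subfield of the residue field of $v$,
and identifies $\tau$ with $\spe_v\tau$. Since $\spe_v\tau\equiv\sigma_{u'}\equiv\iota(\beta)$,
there are an extension $\Omega_1$ of $\Omega_0$ and an embedding
$\iota_1:\Lambda\to\Omega_1$ with $\tau\equiv\iota_1(\beta)$. Embed $\Omega_1$ and $\Omega$
in a common field so that they are algebraically independent over $\Omega_0$. Then
$\Omega_1$ is algebraically independent of $k(T)$ over $k$, and
$\sigma_u\equiv\iota_1(\beta)$. Hence $\eta$ is good.
\end{proof}

\begin{proof}[Proof of (\ref{link})]
Extend the $a$-adic valuation of $\Lambda(b)(a)$ to $\Phi$. It is trivial on
$\Lambda(b)$, and its centre on $S'$ is the generic point of the strict transform of
$(a=0)$. By (\ref{axes}(ii)) this point is good. As $\Delta$ is connected,
(\ref{good}) shows that every point of $\Delta$ is good.

\noindent In particular $\sigma_u\equiv\iota(\beta)$ for some $\iota$ and some $u$ over the
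generic point of the strict transform of $(b=0)$. There is a discrete valuation of
$\Phi$ with centre $u$, so $\sigma_u\equiv\alpha$ by (\ref{axes}(i)). Since $\alpha$ is
defined over $k$, we conclude that $\beta\equiv\alpha$. Hence $\nu=d(\beta)=0$. But then
$\beta$ could have been any section over $k$, with $\Lambda=k$. So any two sections
over $k$ are equivalent.

\noindent Finally, every $k$-point of $Z_e$ is the closed point of a
$k[[\varpi]]$-point whose generic point lies in $Q_e^\circ\times_JQ_e^\circ$. It
therefore represents a linked pair.
\end{proof}

\section{Analytic Curves of Genus Zero}\label{analytic}

\noindent In this section we prove (\ref{main}). For $x,x'\in X(K)$ write $x\sim x'$
if the conclusion of (\ref{main}(1)) holds. This relation is reflexive, and the
substitution $w\mapsto1/w$ shows that it is symmetric.

\noindent A {\it chart} is an open subset $\Spec K[y,z]_h/(G)$ of $X_K$ as in
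(\ref{chart}), where $G$ and $h$ have coefficients in $k[[t]]$. For each chart let
$\ell\geq1$ bound the degrees of $G$ and $h$, and fix a real number $\rho>1$ with
$\rho^{\ell+1}|t|<1$. Two points of the chart, with values in a complete valued
extension of $K$, are {\it close} if
\begin{enumerate}
\item at both points all coordinates have absolute value at most $\rho$,
\item at both points $|h|\geq\rho^{-1}$ and $|G_z|\geq\rho^{-1}$, and
\item corresponding coordinates of the two points differ by at most $\rho|t|^2$.
\end{enumerate}

\noindent Let $(y^-,z^-)$ and $(y^+,z^+)$ be close. Let $|\lambda|\leq1$ and
$|\epsilon|=|t|$, and put
$$ y=(1-\lambda)y^-+\lambda y^+,\qquad z=z^-+\epsilon\zeta,\qquad \delta=G_z(y^-,z^-). $$
After division by $\delta\epsilon$, the equation $G(y,z)=0$ becomes
\begin{equation}\label{hensel}
\zeta+\sum_{i=0}^{\ell} c_i\zeta^i=0,
\end{equation}
where
$$ c_0=\frac{G(y,z^-)}{\delta\epsilon},\qquad
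c_1=\frac{G_z(y,z^-)-\delta}{\delta},\qquad
c_i=\frac{\epsilon^{i-1}G^{[i]}(y,z^-)}{\delta}\quad(i\geq2). $$
Here $G^{[i]}$ is the $i$-th Taylor coefficient of $G$ with respect to $z$. Since
$G(y^-,z^-)=0$, closeness gives $|c_i|\leq\rho^{\ell+1}|t|<1$ for every $i$. So
(\ref{hensel}) has a unique solution with $|\zeta|\leq1$, by the contraction
principle. At this solution $h(y,z)\neq0$, because it differs from $h(y^-,z^-)$ by at
most $\rho^\ell|t|<\rho^{-1}$.

\begin{lem}\label{disc}
Two close points of $X(L)$, for $L/K$ finite, are the images of $0$ and $1$ under an
$L$-analytic map from the closed unit disc.
\end{lem}
\begin{proof}
Take $\epsilon=t$, and solve (\ref{hensel}) in the Tate algebra $L\langle\lambda\rangle$.
By uniqueness the solution has $z=z^-$ at $\lambda=0$ and $z=z^+$ at $\lambda=1$.
\end{proof}

\noindent The same equation lets us pass from one analytic map to another across a circle.

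\begin{lem}\label{glue}
Let $D$ be a perforated line and $F^-,F^+:D\to X_K^{\an}$ two morphisms. Suppose that
$r\in|t|^{\Q}\setminus|K^\times|$, and that $F^-$ and $F^+$ give close points of some
chart over the completed residue field of $\eta_r$. Then $F^-(0)\sim F^+(\infty)$.
\end{lem}

\begin{proof}
\noindent$Step(1)$ The coordinates $(y^\pm,z^\pm)$ of $F^\pm$ are meromorphic functions
on $D$. Let $I$ be the finite set consisting of $0$, $\infty$, and the points at
which $F^-$ or $F^+$ leaves the chart. The branches at $\eta_r$ contain no
$K$-points, so we may remove finitely many of them. We first remove those which
meet $I$.

\noindent Choose $\gamma\in K(w)$ with all its zeros in $|w|<r$ and all its poles in
$|w|>r$, such that each point of $I$ is a zero or a pole. After taking a power and
multiplying by a constant, $|\gamma(\eta_r)|=1$. Then $|\gamma|$ is less than, equal to,
or greater than $1$ according as $|w|$ is less than, equal to, or greater than $r$.

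\noindent Let $m$ be a large integer. The zeros of $1+\gamma^{2m}$ lie on $|w|=r$.
Remove the branches containing them, and call the resulting perforated line $D'$.
On $D'$ we have $|1+\gamma^{2m}|=\max(1,|\gamma|^{2m})$. Put
$$ \lambda=\frac{\gamma^{2m}}{1+\gamma^{2m}},\qquad y=(1-\lambda)y^-+\lambda y^+. $$

\noindent$Step(2)$ On the affinoid $D^-=D'\cap\{|w|\leq r\}$ take $\epsilon=t\gamma^m$,
and consider (\ref{hensel}). Each $c_i$ is $\gamma^m$ times a finite sum of products
$g_1g_2$ of the following kind. The factor $g_1$ belongs to a finite set of
meromorphic functions which does not depend on $m$, and its poles lie in $I$. The
factor $g_2$ is analytic on $D^-$ with $|g_2|\leq1$. For $c_0$ and $c_1$ this uses that
their numerators are divisible by $\lambda$.

\noindent Since $\gamma$ vanishes on $I\cap D^-$, the $c_i$ are analytic on $D^-$ for
$m\gg0$. The Shilov boundary of $D^-$ consists of $\eta_r$ and of the finitely many
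points $\eta_{r'}$, with $r'<r$, at which a branch is missing from $D$. At $\eta_r$ we
have $|c_i|<1$ by closeness. At the other points $|\gamma|<1$, so $|c_i|<1$ there for
$m\gg0$. Thus the $c_i$ have supremum norm less than $1$. Equation (\ref{hensel})
therefore has an analytic solution $\zeta$ on $D^-$ with $|\zeta|\leq1$. This gives a
meromorphic function $z=z^-+\epsilon\zeta$ on $D^-$ with $G(y,z)=0$.\\

\noindent$Step(3)$ Exchange $F^-$ with $F^+$, $\gamma$ with $\gamma^{-1}$, and $\lambda$ with
$1-\lambda$. We obtain a meromorphic solution $z$ of the same equation $G(y,z)=0$ on
$D^+=D'\cap\{|w|\geq r\}$. At $\eta_r$ both solutions satisfy $|z-z^-|\leq|t|$, so they
agree there by uniqueness. The Shilov boundary of $D^-\cap D^+$ is $\{\eta_r\}$. Hence
they agree on $D^-\cap D^+$, and they glue to a meromorphic function on $D'$.

\noindent Since $h(y,z)\neq0$ at $\eta_r$, the pair $(y,z)$ is a meromorphic map from the
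smooth connected curve $D'$ to $X$. As $X$ is projective, it extends to a morphism
$F:D'\to X_K^{\an}$. At $w=0$ the functions $y-y^-$ and $z-z^-$ vanish to an order which
tends to infinity with $m$. So $F(0)=F^-(0)$ for $m\gg0$. Likewise
$F(\infty)=F^+(\infty)$.
\end{proof}

\begin{lem}\label{trans}
The relation $\sim$ is an equivalence relation on $X(K)$. Every $x\in X(K)$ has a
neighbourhood whose points are close to $x$ and equivalent to $x$.
\end{lem}
\begin{proof}
Apply (\ref{neron}) over $k[[t]]$. It shows that $x$ lies in a chart in which its
coordinates are integral and $h$ and $G_z$ are units. Any two points sufficiently
near $x$, over any complete valued extension of $K$, are then close. The second
assertion follows by applying (\ref{glue}) to constant maps.

\noindent For transitivity, let $F_1$ and $F_2$ be defined on perforated lines $D_1$ and
$D_2$, with $F_1(\infty)=F_2(0)$. First choose a small $r\in|t|^{\Q}\setminus|K^\times|$.
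Then choose $c\in K^\times$ with $|c|$ much smaller than $r$. The maps $F_1(w/c)$ and
$F_2(w)$ are defined on the perforated line $cD_1\cap D_2$, and they are close at
$\eta_r$. By (\ref{glue}) we get $F_1(0)\sim F_2(\infty)$.
\end{proof}

\begin{proof}[Proof of (\ref{main})]
\noindent$Step(1)$ We reduce to global sections over $\P^1$. Since $X$ is smooth, its
points over the henselization of $k(C)$ at $0$ are dense in $X(K)$. By (\ref{disc})
and (\ref{trans}) we may move $x$ and $x'$ to such points. After replacing $(C,0)$ by
an \'etale neighbourhood, we then have $x,x'\in X(k(C))$.

\noindent The extension $k(C)/k(t)$ is finite and separable, because $t$ is a local
parameter. The Weil restriction $X'$ of $X$ to $k(t)$ is geometrically a product of
conjugates of $X$. So it is smooth, projective and SRC, and $x,x'\in X'(k(t))$.
Since $K$ is a factor of $k(C)\otimes_{k(t)}K$, there is a projection $X'_K\to X_K$
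which takes these two points to the original ones. We may therefore assume that
$C=\P^1$, and that $x$ and $x'$ are sections of a model $\sX\supset\sY$ as in Section
\ref{lift}. By (\ref{link}) with $M=2$, and by (\ref{trans}), we may also assume that
they are linked.\\

\noindent$Step(2)$ The two sections over $k((\varpi))$ which link $x$ and $x'$ are points
$P,P'$ of $X$ over the fraction field of $k[[t,\varpi]]$. Elements of this field are
meromorphic functions on the open disc $|\varpi|<1$ over $K$. Hence $P$ and $P'$ are
morphisms from that disc to $X_K^{\an}$, with $P(0)=x$ and $P'(0)=x'$.

\noindent Over the discrete valuation ring $O=k[[t,\varpi]]_{(t)}$, they are points of
$\sY$ which are congruent modulo $t^2$. Choose an open set (\ref{chart}) of $\sY$
containing their common reduction. Their coordinates then lie in $O$ and differ by
elements of $t^2O$, and the values of $h$ and $G_z$ are units of $O$. By Weierstrass
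preparation, if $g\in O$ has $t$-adic valuation $i$, then $|g|$ tends uniformly to
$|t|^i$ as $|\varpi|\to1$. So there is an $r_0<1$ such that $P$ and $P'$ are close at
every point of the annulus $r_0<|\varpi|<1$. Choose $N\geq2$ with
$r:=|t|^{1/N}>r_0$.\\

\noindent$Step(3)$ Let $D$ be the perforated line obtained by removing the branch which
contains the roots of $w^N=t$. The function
$$ \psi(w)=\frac{tw}{t-w^N} $$
satisfies $|\psi|\leq r$ on $D$, with equality at $\eta_r$. It vanishes at both $0$ and
$\infty$. Thus $P\circ\psi$ and $P'\circ\psi$ are morphisms $D\to X_K^{\an}$ which are
close at $\eta_r$. By (\ref{glue}),
$$ x=P(\psi(0))\sim P'(\psi(\infty))=x'. $$
This proves (1).\\

\noindent$Step(4)$ Let $[L:K]\geq N$, and let $\pi$ be a local parameter of $L$. The
extension is totally ramified, so $r_0<|\pi|<1$. The closed disc
$\lambda\mapsto P(\pi\lambda)$ joins $x$ to $P(\pi)$. The closed disc
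$\lambda\mapsto P'(\pi\lambda)$ joins $x'$ to $P'(\pi)$. The points $P(\pi)$ and $P'(\pi)$
are close, so a third disc joins them by (\ref{disc}). This proves (2).
\end{proof}

\end{document}
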